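\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
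\newcommand{\RR}{\mathbb{R}}
\newcommand{\cm}{Cohen-Macaulay}

\begin{document}

\title[Cohen-Macaulay multiplicative invariants]%
{A short proof of Lorenz's theorem on Cohen-Macaulay multiplicative invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\G$ act on a lattice $L$, and suppose that $\ZZ[L]^\G$ is
{\cm}. Lorenz proved that bireflections generate the abelianization of every
isotropy group $\G_m$ $(m \in L)$, and that these abelianizations are not all
trivial unless the action is trivial. We give a short proof that uses only
textbook results. It needs no spectral sequence, and it replaces Zassenhaus'
classification of perfect fixed-point-free groups by one transfer and one
determinant.
\end{abstract}

\maketitle


\section*{Introduction}

This note gives a simpler proof of the main result of Lorenz \cite{L}. A finite
group $\G$ acts on a lattice $L \cong \ZZ^n$, and therefore on the group ring
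$\ZZ[L] \cong \ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$. We write $\G_m$ for the
isotropy group of $m \in L$. An element $g \in \G$ is a \emph{bireflection} if
the endomorphism $g-1$ of $L$ has rank at most $2$. The bireflections in a
subgroup $\cH \le \G$ generate a normal subgroup $\cH^{(2)}$ of $\cH$. A group
is \emph{perfect} if it has no nontrivial abelian quotient.

\begin{thm}[Lorenz]
Suppose that $\ZZ[L]^\G$ is {\cm}.
\begin{enumerate}
\item[(a)] For every $m \in L$, the group $\G_m/\G_m^{(2)}$ is perfect.
\item[(b)] Unless $\G$ acts trivially on $L$, at least one $\G_m$ is not perfect.
\end{enumerate}
\end{thm}

The use of group cohomology to obstruct the {\cm} property goes back to
Ellingsrud and Skjelbred \cite{ES}. Kemper \cite{K99} connected it with
bireflections, and Lorenz and Pathak \cite{LP} carried his results over to
general noetherian rings; see also \cite{K24} and \cite{MIT}. The proof in
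\cite{L} changes the base ring to $\ZZ/(|\G|)$ and quotes from \cite{LP} a
depth formula, obtained there from a pair of spectral sequences. For (b), it
then invokes Zassenhaus' theorem that the binary icosahedral group is the only
nontrivial perfect group with a fixed-point-free representation (see \cite{A}
for a streamlined proof). It finishes with the Frobenius-Schur indicators and
the cohomology of that group.

As Lorenz observed, the Theorem settles the multiplicative form of Kemper's
$3$-copies conjecture. Indeed, a nontrivial faithful action on $L$ has no
bireflections $\neq 1$ on $L^{\oplus r}$ when $r \ge 3$, so that (a) and (b)
cannot both hold there.

\begin{cor}[Lorenz]
For a nontrivial action of $\G$ on $L$, none of the rings
$\ZZ[L^{\oplus r}]^\G$ with $r \ge 3$ is {\cm}.
\end{cor}

We keep Lorenz's plan, which is to detect the first nonzero cohomology group of
$\ZZ[L]$ on small subgroups and then to examine a minimal isotropy group. Two
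changes shorten the argument.

\begin{itemize}
\item The minimal isotropy group need not be identified. Its cohomology
vanishes in a range that allows at most one odd prime to divide its order, and
so it is solvable (Proposition~\ref{SS:solvable}). This is the new step.
\item We stay over $\ZZ$, and obtain the required depth estimate by applying
the depth lemma to the cochain complex (Proposition~\ref{SS:detection}).
\end{itemize}

Section~\ref{S:fpf} contains the group theory. Section~\ref{S:mult} describes
the cohomology of $\ZZ[L]$ and its annihilators. The {\cm} hypothesis enters
only in Section~\ref{S:cm}, where the Theorem is proved. No result of \cite{L}
or \cite{LP} is assumed.


\section{Fixed-Point-Free Groups} \label{S:fpf}

\subsection{} \label{SS:facts}
In this section, $\cH$ is any finite group. Our reference for cohomology is
\cite{B}. Recall that $H^1(\cH,\ZZ) = 0$ and that
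$H^2(\cH,\ZZ) = \Hom(\cH,\QQ/\ZZ)$, naturally in $\cH$. We use two classical
theorems of group theory.
\begin{enumerate}
\item[(i)] For $p$ odd, a finite $p$-group whose abelian subgroups are all
cyclic is itself cyclic \cite[VI.9.3]{B}.
\item[(ii)] A group whose order has at most two prime divisors is solvable
(Burnside; see \cite[Theorem 3.10]{I}).
\end{enumerate}

\subsection{Cyclic Sylow subgroups} \label{SS:sylow}
The following lemma is contained in Swan's computation of the $p$-period
\cite{S}. The same computation was applied to {\cm} invariants in \cite{LP},
for Sylow subgroups of order $p$.

\begin{lem}
If $\cH$ has a cyclic Sylow $p$-subgroup $\cP \neq 1$, then
$H^{2p-2}(\cH,\ZZ) \neq 0$.
\end{lem}

\begin{proof}
Let $\cC \le \cP$ have order $p$, so that $H^*(\cC,\ZZ) = \ZZ[y]/(py)$ with
$\deg y = 2$. Let $u \in H^2(\cP,\ZZ)$ be an injective character. By the double
coset formula \cite[III.9.5]{B}, the class
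$\res^\cH_\cC \cores^\cH_\cP(u^{p-1})$ is a sum of one term for each
$\cC$-orbit on $\cH/\cP$. The term of a free orbit factors through the trivial
group, and hence is $0$. The term of a fixed point $g\cP$ is the $(p-1)$st power
of the restriction to $\cC$ of an injective character of $g\cP g^{-1}$. It
therefore equals $(cy)^{p-1} = y^{p-1}$, for some $c \in \FF_p^\times$. The
number of fixed points is congruent to $[\cH:\cP]$ modulo $p$, so the sum is
$[\cH:\cP]\,y^{p-1} \neq 0$.
\end{proof}

\subsection{A solvability criterion} \label{SS:solvable}
A finite subgroup of $\GL_d(\QQ)$ is \emph{fixed-point-free} if $1$ is not an
eigenvalue of any of its nonidentity elements. The proof below computes the
determinant of an invariant form from a skew-adjoint operator, a known device
in the theory of orthogonal discriminants; see Nebe \cite{N}.

\begin{prop}
Let $\cH \le \GL_d(\QQ)$ $(d \ge 1)$ be finite and fixed-point-free. If
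$H^i(\cH,\ZZ) = 0$ for $0 < i < d$, then $\cH$ is solvable.
\end{prop}

\begin{proof}
By \ref{SS:facts}(ii), it is enough to derive a contradiction from the
assumption that two odd primes $p < q$ divide $|\cH|$.

An abelian subgroup of $\cH$ has a common eigenvector in $\CC^d$. The
eigenvalue embeds the subgroup in $\CC^\times$, so it is cyclic. By
\ref{SS:facts}(i), the Sylow $p$-subgroups of $\cH$ are cyclic, and
Lemma~\ref{SS:sylow} gives $d \le 2(p-1)$.

Let $g \in \cH$ have order $\ell \in \{p,q\}$. Since $g$ is rational and does
not have the eigenvalue $1$, its eigenvalues are the primitive $\ell$th roots
of unity $\zeta$, each with multiplicity $d/(\ell-1)$. Thus $d$ is divisible by
both $p-1$ and $q-1$, and $p-1 < q-1 \le d \le 2(p-1)$ forces
\[
d = 2(p-1) = q-1 \ .
\]
Moreover, $\prod_\zeta (\zeta - \zeta^{-1}) = \prod_\zeta (1-\zeta^2) = \ell$.
So $\det(g - g^{-1})$ equals $p^2$ for $\ell = p$, and equals $q$ for
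$\ell = q$.

The rational matrix $B = \sum_{h \in \cH} h^{\mathsf T}h$ is symmetric and
positive definite, and $g^{\mathsf T}Bg = B$. Hence
\[
B(g - g^{-1}) = Bg - (Bg)^{\mathsf T}
\]
is skew-symmetric, and its determinant is a square in $\QQ$, the square of the
Pfaffian. Therefore $p^2\det B$ and $q\det B$ are both nonzero squares in
$\QQ$. This makes $q$ a square, which is absurd.
\end{proof}


\section{Cohomology of Multiplicative Actions} \label{S:mult}

\subsection{} \label{SS:notation}
From now on, $R = \ZZ[L]$ and $S = R^\G$. The monomial corresponding to
$m \in L$ is $\x^m$, so $g(\x^m) = \x^{g(m)}$. For $\cI \le \G$, let $[\cI,L]$
be the sublattice generated by all $g(m)-m$ with $g \in \cI$ and $m \in L$. The
groups $H^i(\G,R)$ are $S$-modules, and they are killed by $|\G|$ for $i>0$.

\subsection{Coefficients} \label{SS:coefficients}
Given $x \in H^i(\G,R)$ and $m \in L$, define $x_m \in H^i(\G_m,\ZZ)$ by
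restricting $x$ to $\G_m$ and taking the coefficient of $\x^m$. Since $\G$
permutes the monomials, Shapiro's Lemma \cite[III.5.9, III.6.2]{B} says that
\begin{equation} \label{E:shapiro}
H^i(\G,R) \longrightarrow \bigoplus_{m} H^i(\G_m,\ZZ)\ , \qquad x \mapsto (x_m)\ ,
\end{equation}
is an isomorphism, where $m$ runs over representatives of the $\G$-orbits in
$L$. The class $x_{g(m)}$ is the conjugate of $x_m$ by $g$ \cite[III.8.3]{B}.
For $\cI \le \G$, it is immediate from the definition that
$(\res^\G_\cI x)_m$ is the restriction of $x_m$ to $\cI \cap \G_m$.

\subsection{Inertia groups} \label{SS:inertia}
The next lemma adapts \cite[Lemma 1.3]{L} to our setting. Its use of relative
traces follows Kemper, Lorenz-Pathak and Passman; see \cite[\S 1]{LP} and
\cite[\S 2]{K24}.

\begin{lem}
Let $x \in H^r(\G,R)$ with $r > 0$, and let $\fP$ be a prime ideal of $R$
containing $\ann_S(x)$. Then some subgroup $\cI \le \G$ satisfies
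\[
\res^\G_\cI x \neq 0 \qquad\text{and}\qquad \rank\,[\cI,L] < \height \fP \ .
\]
\end{lem}

\begin{proof}
Let $K$ be the field of fractions of $R/\fP$. Extend $R \to K$ to a $K$-algebra
map $\pi \colon K[L] \to K$, and take for $\cI$ the inertia group
$\{ g \in \G \mid \pi \circ g = \pi \}$.

For each $g \notin \cI$, choose $f_g \in K[L]$ with $\pi(f_g) = 1$ and
$\pi(g(f_g)) = 0$. Put $f = \prod_{g \notin \cI} f_g$ and
$a = \prod_{h \in \cI} h(f) \in K[L]^\cI$. Then $\pi(a) = 1$, while
$\pi(g(a)) = 0$ for $g \notin \cI$. So the relative trace
$\tr(a) = \sum_{g \in \G/\cI} g(a)$ satisfies $\pi(\tr(a)) = 1$. As $a$ is a
$K$-linear combination of $\cI$-orbit sums of monomials, one such orbit sum
$b \in R^\cI$ has $\tr(b) \notin \fP$. The projection formula \cite[V.3.8]{B}
now gives
\[
\cores^\G_\cI(b \cdot \res^\G_\cI x) = \tr(b)\,x \neq 0 \ ,
\]
whence $\res^\G_\cI x \neq 0$.

Since $|\G| \in \ann_S(x)$, the ideal $\fP$ contains a prime number $p$. Also
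$\pi(\x^m) = 1$ for $m \in [\cI,L]$. Thus $R/\fP$ is a quotient of
$\FF_p[L/[\cI,L]]$, a ring of dimension $n - \rank\,[\cI,L]$. It follows that
$\fP/pR$ has height at least $\rank\,[\cI,L]$ in the $n$-dimensional affine
domain $R/pR = \FF_p[L]$. The height of $\fP$ is strictly larger, because $pR$
is a nonzero prime of the domain $R$.
\end{proof}


\section{{\cm} Invariants} \label{S:cm}

\subsection{Detection} \label{SS:detection}
The ring $R$ is a regular domain. Hence $S$ is a normal domain, and by
Noether's finiteness theorem $S$ is noetherian and $R$ is a finite $S$-module.
The following is a version of \cite[Proposition 1.4]{L}.

\begin{prop}
Suppose that $S$ is {\cm}, that $r > 0$, and that $H^i(\G,R) = 0$ for
$0 < i < r$. Then each nonzero $x \in H^r(\G,R)$ has nonzero restriction to
some subgroup $\cI \le \G$ with $\rank\,[\cI,L] \le r$.
\end{prop}

\begin{proof}
Let $\fp$ be an associated prime of the module $Sx$; it contains $\ann_S(x)$.
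Put $h = \height \fp$. By going down, all primes of $R$ over $\fp$ have height
$h$. In view of Lemma~\ref{SS:inertia}, it suffices to show that $h \le r+1$.

Let $C^\bullet$ be the standard cochain complex of $\G$ with coefficients in
$R$, and let $M$ be the cokernel of $C^{r-1} \to C^r$. Each $C^i$ is a finite
direct sum of copies of $R$, and by hypothesis
\[
0 \to S \to C^0 \to C^1 \to \dots \to C^r \to M \to 0
\]
is an exact sequence of $S$-modules. Localize at $\fp$. Since $S$ and $R$ are
{\cm}, a system of parameters of $S_\fp$ is a regular sequence on both $S_\fp$
and $R_\fp$. So $S_\fp$ and all $C^i_\fp$ have depth $h$.

The depth lemma \cite[Proposition 1.2.9]{BH} states that
$\depth Z \ge \min\{\depth X - 1, \depth Y\}$ for a short exact sequence
$0 \to X \to Y \to Z \to 0$ of finite modules over a noetherian local ring.
Applying it $r+1$ times, we obtain $\depth M_\fp \ge h - r - 1$. But
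$Sx \subseteq H^r(\G,R) \subseteq M$, so $\fp$ is associated to $M$ and
$\depth M_\fp = 0$. Hence $h \le r+1$.
\end{proof}

\subsection{Proof of the Theorem} \label{SS:theorem}

(a) Let $\chi \colon \G_m \to \QQ/\ZZ$ be a homomorphism that kills all
bireflections in $\G_m$. We must show that $\chi = 0$. By \eqref{E:shapiro}, we
have $H^1(\G,R) = 0$, and there is a class $x \in H^2(\G,R)$ with $x_m = \chi$
and with $x_{m'} = 0$ for all $m'$ outside the orbit of $m$. Every coefficient
of $x$ is zero or a conjugate of $\chi$, and so it vanishes on bireflections.

A subgroup $\cI$ with $\rank\,[\cI,L] \le 2$ consists of bireflections. By
\S\ref{SS:coefficients}, all coefficients of $\res^\G_\cI x$ are then zero, and
\eqref{E:shapiro} for $\cI$ gives $\res^\G_\cI x = 0$. Now
Proposition~\ref{SS:detection} with $r = 2$ shows that $x = 0$. Thus $\chi = 0$.

\smallskip

(b) Factoring out the kernel of the action leaves $S$ unchanged and replaces
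each $\G_m$ by a quotient. So we may assume that $\G \neq 1$ acts faithfully.
Put
\[
d = \min \{ \rank(g-1) \mid 1 \neq g \in \G \} \ge 1 \ .
\]
Then $H^r(\G,R) = 0$ for $0 < r < d$. Otherwise we could apply
Proposition~\ref{SS:detection} to the least offending $r$; the subgroup $\cI$
it provides would be trivial, and would have no cohomology in degree $r$. By
\eqref{E:shapiro},
\begin{equation} \label{E:vanishing}
H^r(\G_m,\ZZ) = 0 \qquad (m \in L,\ 0 < r < d) \ .
\end{equation}

Let $W \subseteq V = L \otimes_\ZZ \QQ$ be the fixed space of an element
$g \in \G$ with $\rank(g-1) = d$. Since $W$ is not a finite union of proper
subspaces, we can choose $m \in W \cap L$ such that $\G_m$ is the pointwise
stabilizer of $W$. Then $g \in \G_m$. By the minimality of $d$, every
nonidentity element of $\G_m$ has fixed space exactly $W$. Hence $\G_m$ acts
faithfully and fixed-point-freely on a $\G_m$-stable complement of $W$ in $V$,
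which has dimension $d$. By \eqref{E:vanishing} and
Proposition~\ref{SS:solvable}, $\G_m$ is solvable. Being nontrivial, it is not
perfect. \qed

\subsection{A remark on rationality} \label{SS:remark}
Proposition~\ref{SS:solvable} is false over $\RR$. The binary icosahedral group
acts fixed-point-freely on $\RR^4$, and its integral cohomology vanishes in
degrees $1$, $2$ and $3$. This is the case $p = 3$, $q = 5$, $d = 4$ of the
equation $d = 2(p-1) = q-1$ in the proof. Over $\QQ$, the determinant excludes
all solutions of that equation at once, which is why no classification is
needed.


\end{document}
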